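\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\M}{\widetilde{\mathcal{M}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
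\title[Values of singular currents]{A short proof of Garcia's formula for the values of singular currents on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{GarI}, Garcia obtained $(1,1)$-currents on GSpin Shimura varieties from a regularized theta lift for $(Sp_4,O(V))$. In \cite{GarII} he expressed their values on theta lifts of cusp forms through a special value of the complete standard $L$-function. We give a shorter proof of this formula. The doubling integral is read as a vector in the cuspidal representation. One global use of multiplicity one confines this vector to a line, and one matrix coefficient identifies it. No local analysis of non-unique models is required, and the archimedean input reduces to a few lines of computation with polynomials and weights.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

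\section{Introduction}

\subsection{Background and main result}
Let $F$ be a totally real field and $V$ an anisotropic quadratic space over $F$. Suppose that $V$ has signature $(n,2)$ at a real place $v_1$, with $n>0$ even, and signature $(n+2,0)$ at the remaining real places. Put $H=GSpin(V)$ and let $\D$ be the space of oriented negative planes in $V_{v_1}$. Each neat compact open $K'\subset H(\A_f)$ gives a compact complex manifold
\[
X_{K'}=H(F)\backslash \D\times H(\A_f)/K'
\]
of dimension $n$. The dual pair $(Sp_4,O(V))$ produces two kinds of objects on these manifolds. The first are the $(1,1)$-currents $[\tilde\Phi(T,\tilde\varphi,s')]$ of \cite{GarI}. They are regularized theta lifts of a kernel $\M_T(s')$, and depend on a totally positive $T\in\Sym_2(F)$ and on $\tilde\varphi\in\Sch(V(\A_f)^2)$. The second are the smooth $(n-1,n-1)$-forms $\theta(f,\varphi\otimes\varphi_\infty)$, which are ordinary theta lifts of cusp forms $f$ on $Sp_4(\A)$.

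The main theorem of \cite{GarII} (Theorem 1.1, restated there as Theorem 2.14) computes the pairing between the two. It involves an irreducible representation $\sigma=\sigma^\infty\otimes\sigma_\infty$ of a compact subgroup $K=K^\infty\times K_\infty$ of $Sp_4(\A)$, a vector $\bw=w\otimes w_\infty\in\sigma$, and the average $\tilde\varphi_{w^\vee,w}$ of $\tilde\varphi$ against a matrix coefficient of $(\sigma^\infty)^\vee$. All the notation is defined in Section \ref{sec:main}.

\begin{theorem}[Garcia]\label{thm:intro}
Let $f$ belong to an irreducible cuspidal automorphic representation $\pi$ of $Sp_4(\A)$, and suppose that Hypotheses \ref{hyp} hold. Let $\iota_\pi=\otimes_v\iota_{\pi,v}:\sigma\hookrightarrow\pi$ be $K$-equivariant, and let $f^\vee=\otimes_vf_v^\vee\in\pi^\vee$ satisfy $(\iota_{\pi,v}(w_v),f_v^\vee)=1$ for all $v$. Then, with $s_0=(n-3)/2$ and a constant $C>0$ that depends only on $V$,
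\begin{multline*}
\big([\tilde\Phi(T,\tilde\varphi_{w^\vee,w},s')],\overline{\theta(f,\varphi\otimes\varphi_\infty)}\big)
=C\cdot(\M_T(s'),f_{\iota_\pi(\bw)})^{reg}\\
\cdot\left[\frac{\Lambda(\pi^\vee,\chi_V,s+1/2)}{d(\chi_V,s)}\prod_vZ_v^0(f_v^\vee,f_v,\delta_*\Phi_{w_v^\vee,w_v},\chi_{V,v},s)\right]_{s=s_0}.
\end{multline*}
The function in brackets is holomorphic at $s_0$, and almost all the factors $Z^0_v$ are identically $1$.
\end{theorem}

The proof in \cite{GarII} uses the Siegel--Weil formula to reach a doubling integral over a single copy of $Sp_4$. It treats this integral as a Rankin--Selberg integral with a non-unique model, after Piatetski-Shapiro and Rallis \cite{PSR}. This calls for a lemma about arbitrary linear functionals on $\pi_v$, with continuity conditions at the real places. The lemma is applied one place at a time, and a limit is taken over finite sets of places. A second local lemma shows that the result is independent of $f^\vee$. The archimedean part of the proof uses Howe's degree, the Vogan--Zuckerman description of $K$-types, and the Kudla--Millson forms of top degree.

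We keep the reduction to the doubling integral and replace the rest. As a function of its free variable, the doubling integral is an average of right translates of $f$, so it lies in the $L^2$-closure of $\pi$. It transforms under $K$ as $\bw$ does, so it is a multiple of $f_{\iota_\pi(\bw)}$. Pairing with $f^\vee$ shows that the multiple is the usual Euler product. This is the whole proof of Proposition \ref{prop:euler}, and it needs neither local lemma. At the real places we write $\tilde\varphi_\infty$ as an explicit polynomial, from which its $K$-type and its invariance under a reflection can be read off. The argument also shows what happens when multiplicity one fails (Remark \ref{rem}(4)).

Four substantial results are quoted, all of which are also quoted in \cite{GarII}. They are the basic theory of the doubling integral, the anisotropic Siegel--Weil formula, Kudla's formula for integrals over $X_{K'}$, and the formula of \cite{GarI} for the value of the current on a smooth form. No lemma of \cite{GarII} enters the proof, and neither does the Rallis inner product formula.

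The idea of viewing the doubling integral as an operator on $\pi$ is not ours. It underlies Garrett's pullback formula \cite{Garrett}. Its closest form is the adelic ``basic identity'' of Pitale, Saha and Schmidt \cite[\S3]{PSS}, who also combine it with a $K$-type of multiplicity one at the real place. Computations of $K$-types in the Fock model like the one below occur in \cite{KM,FM}, and the count of weights in Lemma \ref{lem:mult} is essentially the upper bound in \cite[Lemma 2.9(1)]{GarII}. Our contribution is to show that these observations suffice for Theorem \ref{thm:intro}.

\subsection{Outline of the paper}
Sections \ref{ss:weil}--\ref{ss:SW} state what we need about the Weil representation, the doubling integral and the Siegel--Weil formula. Section \ref{ss:euler} contains the main step, and Section \ref{ss:arch} treats the real places. The forms and currents are recalled in Section \ref{ss:forms}. The theorem is stated in full in Section \ref{ss:statement} and proved in Section \ref{ss:proof}.

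\subsection{Notation}
\begin{itemize}
\item $\A$ and $\A_f$ are the adeles and finite adeles of $F$. For an algebraic group $L$ over $F$ we put $[L]=L(F)\backslash L(\A)$.
\item $\ell=(n+2)/2$ and $s_0=(n-3)/2$. The discriminant character of $V$ is $\chi_V$, and $V_v=V\otimes_FF_v$. A base point $z_0\in\D$ is fixed.
\item $G=Sp_4$ and $\tilde G=Sp_8$, over $F$. We embed $U(r)$ in $Sp_{2r}(\R)$ by $A+iB\mapsto\left(\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right)$ and put $K_\infty=\prod_{v|\infty}U(2)$. Automorphic forms and vectors in induced representations are finite under these maximal compact subgroups.
\item Compact groups and the compact spaces $[O(V)]$ and $[SO(V)]$ have volume one. We use a single Haar measure $dg=\prod_vdg_v$ on $G(\A)$, for which almost every $G(\mathcal O_v)$ has volume one.
\end{itemize}

\section{Pairing the currents with theta lifts}\label{sec:main}

\subsection{The Weil representation}\label{ss:weil}
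Let $\omega$ and $\tilde\omega$ be the Weil representations of $G(\A)\times O(V)(\A)$ on $\Sch(V(\A)^2)$ and of $\tilde G(\A)\times O(V)(\A)$ on $\Sch(V(\A)^4)$, for the standard additive character. An element $h$ of the orthogonal group acts by $\phi(x)\mapsto\phi(h^{-1}x)$. The embedding $\iota:G\times G\to\tilde G$ given by
\[
\iota\left(\begin{pmatrix}a&b\\c&d\end{pmatrix},\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}\right)
=\begin{pmatrix}a&0&b&0\\0&a'&0&-b'\\c&0&d&0\\0&-c'&0&d'\end{pmatrix}
\]
satisfies
\begin{equation}\label{eq:doubling}
\tilde\omega(\iota(g',g))(\phi_1\otimes\overline{\phi_2})=\omega(g')\phi_1\otimes\overline{\omega(g)\phi_2}.
\end{equation}

Let $v$ be a real place, at which $V$ has signature $(p,q)$. Choose orthonormal coordinates $x_{ij}$ on $V_v^2$, with $1\le i\le p+q$ and $j=1,2$, such that $i\le p$ indexes the positive directions. For $v=v_1$ the negative directions span $z_0$. We use only the Schwartz functions that are polynomial multiples of the Gaussian $e^{-\pi\sum x_{ij}^2}$. The Fock model (see \cite[\S7]{KM} or the appendix of \cite{FM}) identifies them with the polynomials in a $p\times2$ matrix $Y=(y_{ij})$ and a $q\times2$ matrix $Y'$. The Gaussian becomes $1$. For $i\le p$, the operator $x_{ij}-\frac1{2\pi}\partial/\partial x_{ij}$ becomes multiplication by $y_{ij}$. An element $u\in U(2)$ acts by
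\begin{equation}\label{eq:fock}
(\omega(u)\phi)(Y,Y')=\det(u)^{(p-q)/2}\,\phi(Yu,Y'\bar u).
\end{equation}

\subsection{Doubling integrals for $Sp_4$}\label{ss:doubling}
Let $P\subset\tilde G$ be the Siegel parabolic, with Levi factor $GL_4$, and let $I(s)=\Ind_{P(\A)}^{\tilde G(\A)}(\chi_V|\det|^s)$ (normalized induction). A holomorphic section $\Phi$ of $I(s)$ has an Eisenstein series $E(g,\Phi,s)$, the meromorphic continuation of $\sum_{\gamma\in P(F)\backslash\tilde G(F)}\Phi(\gamma g,s)$. Let $\pi=\otimes_v\pi_v$ be an irreducible cuspidal automorphic representation of $G(\A)$. For $f\in\pi$ and $g'\in G(\A)$ put
\begin{equation}\label{eq:globalZ}
Z(g';f,\Phi,s)=\int_{[G]}f(g)\,E(\iota(g',g),\Phi,s)\,dg.
\end{equation}
As $f$ decreases rapidly, this is meromorphic in $s$, and holomorphic wherever the Eisenstein series is. The local integrals are
\[
Z_v(f_v^\vee,f_v,\delta_*\Phi_v,\chi_{V,v},s)=\int_{G(F_v)}(\pi_v(g)f_v,f_v^\vee)\,\Phi_v(\delta\iota(1,g),s)\,dg_v,
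\]
where $f_v\in\pi_v$, $f_v^\vee\in\pi_v^\vee$, and
\[
\delta=\begin{pmatrix}0&0&1_2&0\\0&1_2&0&0\\-1_2&1_2&0&0\\0&0&1_2&1_2\end{pmatrix}\in\tilde G(F).
\]
Let $L(\pi_v^\vee,\chi_{V,v},s)$ be the standard local $L$-factor of \cite{LR,Yamana}, and put
\[
d_v(s)=L(\chi_{V,v},s+5/2)\,\zeta_v(2s+1)\,\zeta_v(2s+3),\qquad
Z_v^0=\frac{d_v(s)}{L(\pi_v^\vee,\chi_{V,v},s+1/2)}\,Z_v.
\]
The products of $L(\pi_v^\vee,\chi_{V,v},s)$ and of $d_v(s)$ over all places converge in a right half-plane. Their meromorphic continuations are written $\Lambda(\pi^\vee,\chi_V,s)$ and $d(\chi_V,s)$.

\begin{theorem}[{\cite[Part A]{GPSR}, \cite{LR}}]\label{thm:doubling}\leavevmode
\begin{enumerate}
\item The integrals $Z_v$ converge for $\re(s)\gg0$ and continue meromorphically. Suppose that $v$ is finite, $\chi_{V,v}$ is unramified and $G(\mathcal O_v)$ has volume one. If $f_v$, $f_v^\vee$ and $\Phi_v$ are spherical, with $(f_v,f_v^\vee)=\Phi_v(1,s)=1$, then $Z_v^0=1$.
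\item If $\re(s)$ is large, then for every $\Phi\in I(s)$ the function $g\mapsto\Phi(\delta\iota(1,g),s)$ is integrable on $G(\A)$, and
\begin{equation}\label{eq:unfold}
Z(g';f,\Phi,s)=\int_{G(\A)}f(g'g)\,\Phi(\delta\iota(1,g),s)\,dg.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{The Siegel--Weil formula}\label{ss:SW}
For $\alpha\in\Sch(V(\A)^4)$ put
\[
\theta(g,h;\alpha)=\sum_{x\in V(F)^4}\tilde\omega(g,h)\alpha(x),\qquad
\Phi^\alpha(g,s)=\tilde\omega(g)\alpha(0)\,|a(g)|^{s-s_0}.
\]
Here $|a(g)|$ is the absolute value of the determinant of the $GL_4$-component of $g$ in the Iwasawa decomposition. Thus $\Phi^\alpha$ is a holomorphic section of $I(s)$. Let $\kappa=2$ if $n=2$, and $\kappa=1$ otherwise.

\begin{theorem}[Kudla--Rallis \cite{KR}]\label{thm:SW}
For anisotropic $V$, the series $E(g,\Phi^\alpha,s)$ is holomorphic at $s_0$, and
\[
E(g,\Phi^\alpha,s_0)=\kappa\int_{[O(V)]}\theta(g,h;\alpha)\,dh.
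\]
\end{theorem}

\begin{corollary}\label{cor:SW}
If $\alpha=\otimes_v\alpha_v$ and each $\alpha_v$ is fixed by a reflection of $V_v$, then the same formula holds with $SO(V)$ in place of $O(V)$.
\end{corollary}

\begin{proof}
The function $h\mapsto\int_{[SO(V)]}\theta(g,h'h;\alpha)\,dh'$ is continuous on the compact group $SO(V)(\A)\backslash O(V)(\A)=\prod_v\{\pm1\}$, and its mean is the integral over $[O(V)]$. It is invariant under each factor $\{\pm1\}$. These factors generate a dense subgroup, so the function is constant.
\end{proof}

\subsection{Factorization of the global integral}\label{ss:euler}
Let $K^\infty=\prod_{v\nmid\infty}K_v$ be compact open in $G(\A_f)$, and put $K=K^\infty\times K_\infty$. We let $k\in K$ act on $I(s)$ through right translation by $\iota(k,1)$. Fix an irreducible representation $\sigma$ of $K$ and a non-zero vector $\bw\in\sigma$.

\begin{definition}
A vector $x$ in a representation of $K$ has \emph{type $\bw$} if some $K$-equivariant linear map with source $\sigma$ sends $\bw$ to $x$. We use the same term for the factors of $K$.
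\end{definition}

Equivariant linear maps clearly preserve type.

\begin{proposition}\label{prop:euler}
Suppose that $\Hom_K(\sigma,\pi)$ is spanned by an embedding $\iota_\pi$, and write $f_{\iota_\pi(\bw)}$ for the cusp form $\iota_\pi(\bw)$. Let $f=\otimes_vf_v\in\pi$, and let $f^\vee=\otimes_vf_v^\vee\in\pi^\vee$ satisfy $(f_{\iota_\pi(\bw)},f^\vee)=1$. Let $\Phi=\otimes_v\Phi_v$ be a holomorphic section that has type $\bw$ for each $s$. Then
\[
Z(g';f,\Phi,s)=c(s)\,f_{\iota_\pi(\bw)}(g'),\qquad
c(s)=\frac{\Lambda(\pi^\vee,\chi_V,s+1/2)}{d(\chi_V,s)}\prod_vZ_v^0(f_v^\vee,f_v,\delta_*\Phi_v,\chi_{V,v},s).
\]
\end{proposition}

\begin{proof}
Both sides are meromorphic, so we may fix $s$ with large real part. Let $\mathcal H$ be the closure of $\pi$ in $L^2([G])$. Since $\|\pi(g)f\|=\|f\|$, Theorem \ref{thm:doubling}(2) shows that for every $\Psi\in I(s)$ the continuous function $Z(\,\cdot\,;f,\Psi,s)$ is the vector
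\[
\mathcal Z(\Psi)=\int_{G(\A)}\Psi(\delta\iota(1,g),s)\,\pi(g)f\,dg\in\mathcal H.
\]
By \eqref{eq:globalZ}, the map $\mathcal Z:I(s)\to\mathcal H$ is $K$-equivariant. Hence $\mathcal Z(\Phi)$ has type $\bw$. The $K$-finite vectors of $\mathcal H$ are the elements of $\pi$, so $\mathcal Z(\Phi)=\lambda f_{\iota_\pi(\bw)}$ for some $\lambda\in\C$.

The functional $f^\vee$ is the Petersson product with an element of $\pi$, so it is continuous on $\mathcal H$. Applying it gives
\[
\lambda=\int_{G(\A)}(\pi(g)f,f^\vee)\,\Phi(\delta\iota(1,g),s)\,dg=\prod_vZ_v(f_v^\vee,f_v,\delta_*\Phi_v,\chi_{V,v},s)=c(s).\qedhere
\]
\end{proof}

\subsection{The Schwartz form at infinity}\label{ss:arch}
The currents are built from an $H(F\otimes\R)$-invariant form
\[
\tilde\varphi_\infty\in\Sch(V(F\otimes\R)^2)\otimes\mathcal A^{1,1}(\D).
\]
Its value at $z_0$ is a tensor product $\otimes_{v|\infty}\tilde\varphi_v$. For $v\ne v_1$ the factor $\tilde\varphi_v$ is the Gaussian. The factor $\tilde\varphi_{v_1}$ is the Gaussian in the first vector variable times the Kudla--Millson form in the second.

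Let $\mathfrak p=\Hom(z_0,z_0^\perp)$ be the tangent space at $z_0$. Our coordinates give a basis $\nu_{i,n+1},\nu_{i,n+2}$ $(1\le i\le n)$ of $\mathfrak p^*$. The Kudla--Millson form is defined by applying two of the operators of Section \ref{ss:weil} to the Gaussian \cite[\S5]{KM}. In the Fock model this definition reads, up to a non-zero constant,
\begin{equation}\label{eq:KM}
\tilde\varphi_{v_1}=\sum_{i,j=1}^ny_{i2}\,y_{j2}\otimes\nu_{i,n+1}\wedge\nu_{j,n+2}.
\end{equation}

Let $\Omega$ be $\partial\bar\partial\log$ of the Bergman kernel of $\D$, and put $\varphi_\infty=\tilde\varphi_\infty\wedge\Omega^{n-2}$. Fix a positively oriented generator $\mathbf 1$ of $\bigwedge^{2n}\mathfrak p$, and define
\[
\alpha_\infty=\otimes_{v|\infty}\alpha_v\in\Sch(V(F\otimes\R)^4),\qquad
\alpha_\infty(x,x')=\big(\tilde\varphi_\infty(x,z_0)\wedge\overline{\varphi_\infty(x',z_0)}\big)(\mathbf 1).
\]
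Finally, let $\sigma_\infty=\otimes_{v|\infty}\sigma_v$ and $w_\infty=\otimes_{v|\infty}w_v$, where
\[
\sigma_{v_1}={\det}^{\ell-2}\otimes\Sym^2\C^2,\qquad\sigma_v={\det}^{\ell}\quad(v\neq v_1).
\]
Here $w_{v_1}=e_2^2$ is the vector of weight $(\ell-2,\ell)$, and $w_v$ is any non-zero vector for $v\ne v_1$.

\begin{lemma}\label{lem:arch}\leavevmode
\begin{enumerate}
\item The vector $\tilde\varphi_\infty(\cdot,z_0)$ has type $w_\infty$ under $K_\infty$.
\item For each real place $v$, the function $\alpha_v$ is fixed by a reflection of $V_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $v\ne v_1$ both $\tilde\varphi_v$ and $\alpha_v$ are Gaussians. They are $O(V_v)$-invariant, and $U(2)$ acts on $\tilde\varphi_v$ through $\det^\ell$ by \eqref{eq:fock}.

Now take $v=v_1$. For $\xi\in\C^2$, the rule
\[
\xi^2\longmapsto\sum_{i,j=1}^n(Y\xi)_i\,(Y\xi)_j\otimes\nu_{i,n+1}\wedge\nu_{j,n+2}
\]
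defines a linear map on $\sigma_{v_1}$. It is $U(2)$-equivariant by \eqref{eq:fock}, and it sends $e_2^2$ to \eqref{eq:KM}. This proves (1).

For (2), consider the reflection in the first basis vector of $z_0^\perp$. It fixes $z_0$ and changes the signs of $y_{12}$, $\nu_{1,n+1}$ and $\nu_{1,n+2}$, so it fixes \eqref{eq:KM}. It acts holomorphically on $\D$, so it fixes $\Omega$ and $\mathbf 1$. Therefore it fixes $\alpha_{v_1}$.
\end{proof}

Let $Q\subset Sp_4(\R)$ be the parabolic subgroup with Levi factor $GL_1(\R)\times SL_2(\R)$, and let $\mathcal D_\ell$ be the discrete series of $SL_2(\R)$ with lowest weight $\ell$. Let $\theta(\mathrm{triv})$ be the theta lift to $Sp_4(\R)$ of the trivial representation of the compact group $O(n+2)$.

\begin{lemma}\label{lem:mult}
For any character $\chi$ of $\R^\times$, the type $\sigma_{v_1}$ occurs at most once in $\Ind_Q^{Sp_4(\R)}(\chi\boxtimes\mathcal D_\ell)$. The type $\det^\ell$ occurs at most once in $\theta(\mathrm{triv})$.
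\end{lemma}

\begin{proof}
The subgroup $SO(2)\subset SL_2(\R)$ is one factor of the diagonal torus of $U(2)$. Its weights are $\ell-2,\ell-1,\ell$ on $\sigma_{v_1}$ and $\ell,\ell+2,\dots$ on $\mathcal D_\ell$, each occurring once. Frobenius reciprocity gives the first claim.

By definition, $\theta(\mathrm{triv})$ is a quotient of the Fock model $\C[Y]$. By \eqref{eq:fock}, the scalar $t\in U(2)$ acts as $t^{2\ell+r}$ on the polynomials of degree $r$. So only the constants transform by $\det^\ell$.
\end{proof}

\subsection{Theta lifts and currents}\label{ss:forms}
Let $\varphi,\tilde\varphi\in\Sch(V(\A_f)^2)$ be fixed by $K'$. For $g\in G(\A)$, the sum
\[
\theta(g;\varphi\otimes\varphi_\infty)(z,h_f)=\sum_{x\in V(F)^2}\omega(g_f,h_f)\varphi(x)\,\omega(g_\infty)\varphi_\infty(x,z)
\]
is a smooth $(n-1,n-1)$-form on $X_{K'}$, of moderate growth in $g$. The $(1,1)$-form $\theta(g;\tilde\varphi\otimes\tilde\varphi_\infty)$ is defined in the same way. The theta lift of a cusp form $f$ is
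\[
\theta(f,\varphi\otimes\varphi_\infty)=\int_{[G]}\overline{f(g)}\,\theta(g;\varphi\otimes\varphi_\infty)\,dg.
\]

Forms of complementary degree are paired by $(\xi,\eta)=v(K')\int_{X_{K'}}\xi\wedge\eta$, and currents are paired with forms using the same factor $v(K')$. Here $v(K')=\operatorname{Vol}(K'/K'\cap Z_H(F))$, where $Z_H$ is the kernel of $H\to SO(V)$. This factor makes the pairing independent of $K'$.

Let $\mu$ be the invariant volume form on $\D$ with $\mu(\mathbf 1)=1$. Let $\beta$ be a smooth function on $[SO(V)]$ that is right invariant under $K'$ and under the stabilizer of $z_0$ in $SO(V)(F\otimes\R)$, so that it defines a function on $X_{K'}$. By \cite[Lemma 10.2]{Kudla},
\begin{equation}\label{eq:volume}
v(K')\int_{X_{K'}}\beta\mu=c_V\int_{[SO(V)]}\beta(h)\,dh,
\end{equation}
where $c_V>0$ is independent of $K'$ and $\beta$.

Let $N\subset G$ be the unipotent radical of the Siegel parabolic and $A\subset G$ the diagonal torus. The kernel $\M_T(s')$ of \cite[\S3.10]{GarI} is a function on $[N]\times A(F\otimes\R)^0$. For a function $\phi$ on $[G]$ one puts
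\[
(\M_T(s'),\phi)^{reg}=\int_{A(F\otimes\R)^0}\int_{[N]}\M_T(ba,s')\,\phi(ba)\,db\,da
\]
whenever this converges. For $\re(s')\gg0$, the current $[\tilde\Phi(T,\tilde\varphi,s')]$ is given by the integrable form $(\M_T(s'),\theta(\,\cdot\,;\tilde\varphi\otimes\tilde\varphi_\infty))^{reg}$. The following is all we need to know about the kernel and the current.

\begin{proposition}[{\cite[Prop.~3.27]{GarI}}]\label{prop:current}
For $\re(s')\gg0$ and every smooth $(n-1,n-1)$-form $\eta$ on $X_{K'}$,
\[
\big([\tilde\Phi(T,\tilde\varphi,s')],\eta\big)=\Big(\M_T(s'),\ g'\mapsto\big(\theta(g';\tilde\varphi\otimes\tilde\varphi_\infty),\eta\big)\Big)^{reg}.
\]
\end{proposition}

\subsection{The value of the pairing}\label{ss:statement}
Let $\sigma^\infty=\otimes_{v\nmid\infty}\sigma_v$ be an irreducible representation of $K^\infty$, and let $w=\otimes_vw_v\in\sigma^\infty$ and $w^\vee=\otimes_vw_v^\vee\in(\sigma^\infty)^\vee$. Put $\sigma=\sigma^\infty\otimes\sigma_\infty$ and $\bw=w\otimes w_\infty$. For a vector $x$ in a smooth representation of $K^\infty$ define
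\begin{equation}\label{eq:average}
x_{w^\vee,w}=\int_{K^\infty}(w^\vee,\sigma^\infty(k^{-1})w)\,k\cdot x\,dk.
\end{equation}
This is a finite linear combination of translates of $x$. A change of variables gives $k\cdot x_{w^\vee,w}=x_{w^\vee,\sigma^\infty(k)w}$, so $x_{w^\vee,w}$ has type $w$. Applied to $\tilde\varphi$, with $K^\infty$ acting through $\omega$, it defines $\tilde\varphi_{w^\vee,w}$.

\begin{hypotheses}\label{hyp}\leavevmode
\begin{enumerate}
\item The component $\pi_{v_1}$ is a subquotient of $\Ind_Q^{Sp_4(\R)}(\chi\boxtimes\mathcal D_\ell)$ for some $\chi$, and $\pi_v=\theta(\mathrm{triv})$ at the other real places.
\item The representation $\sigma^\infty$ occurs exactly once in $\otimes_{v\nmid\infty}\pi_v$.
\item The vectors $f$, $\varphi$ and $\tilde\varphi$ are pure tensors.
\item For each finite $v$, the function $\tilde\varphi_v\otimes\varphi_v$ is fixed by a reflection of $V_v$.
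\end{enumerate}
\end{hypotheses}

For finite $v$ put $\alpha_v=\tilde\varphi_v\otimes\overline{\varphi_v}$. Let $\alpha=\otimes_v\alpha_v$, with the real components of Section \ref{ss:arch}, and let $\Phi=\Phi^\alpha=\otimes_v\Phi_v$. Then \eqref{eq:average} gives a holomorphic section
\[
\Phi_{w^\vee,w}=\otimes_v\Phi_{w_v^\vee,w_v}.
\]
At finite $v$ the factor $\Phi_{w_v^\vee,w_v}$ is the corresponding average of $\Phi_v$ over $K_v$. At real $v$ it is $\Phi_v$ itself.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp}. Let $\iota_\pi=\otimes_v\iota_{\pi,v}:\sigma\hookrightarrow\pi$ be $K$-equivariant, and let $f^\vee=\otimes_vf_v^\vee\in\pi^\vee$ satisfy $(\iota_{\pi,v}(w_v),f_v^\vee)=1$ for all $v$. In the function
\[
c(s)=\frac{\Lambda(\pi^\vee,\chi_V,s+1/2)}{d(\chi_V,s)}\prod_vZ_v^0(f_v^\vee,f_v,\delta_*\Phi_{w_v^\vee,w_v},\chi_{V,v},s)
\]
almost all the factors $Z_v^0$ are identically $1$, and $c(s)$ is holomorphic at $s_0$. With $C=c_V/\kappa>0$ we have, for $\re(s')\gg0$,
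\begin{equation}\label{eq:main}
\big([\tilde\Phi(T,\tilde\varphi_{w^\vee,w},s')],\overline{\theta(f,\varphi\otimes\varphi_\infty)}\big)=C\cdot c(s_0)\cdot(\M_T(s'),f_{\iota_\pi(\bw)})^{reg}.
\end{equation}
If $c(s_0)\ne0$, the convergence of the last integral is part of the assertion. If $c(s_0)=0$, the assertion is that the left side vanishes.
\end{theorem}

\begin{remarks}\label{rem}\leavevmode
\begin{enumerate}
\item Our hypotheses follow from those of \cite[Hypotheses 2.13]{GarII}. The component $\pi_{v_1}$ prescribed there is a particular subquotient of an induced representation as in \ref{hyp}(1). See \cite[Cor.~III.8]{Moeglin} and its description in \cite[\S2.5]{GarII}, where the orthogonal group is written $O(2n,2)$. The non-vanishing of the global theta lift of $\pi$, also assumed there, is not needed for \eqref{eq:main}.

\item Identity \eqref{eq:main} persists under meromorphic continuation in $s'$. Its right side is independent of $\iota_\pi$ and $f^\vee$, because its left side is.

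\item In \cite{GarII} the number $c(s_0)$ is printed as the product of the values of its factors. The two expressions agree whenever those values are finite, so Theorem \ref{thm:main} contains the formula of \cite{GarII}.

The finiteness is a matter of known results, which play no part in the proof below. Suppose that $\pi$ has non-zero theta lift to $O(V)$. If $n=2$, then $\Lambda(\pi^\vee,\chi_V,s+1/2)$ has a simple pole at $s_0$ by \cite[\S\S9--10]{Yamana}, and so does $d(\chi_V,s)$. If $n\ge4$, both functions are finite and non-zero at $s_0$. For $\Lambda$ this is \cite[Thm.~1.3(i)]{GQT} when $n\le8$, and for larger $n$ the point lies in the range of absolute convergence. In every case the quotient is finite and non-zero at $s_0$. By the theorem, the finite product $\prod_vZ_v^0$ is then holomorphic at $s_0$.

For $n\ge4$ each $Z_v^0$ is separately holomorphic there, since $d_v(s)$ and $Z_v/L(\pi_v^\vee,\chi_{V,v},s+1/2)$ are \cite{Yamana}. For $n=2$ the normalizing factor $d_v(s)$ has a pole at $s_0$, and we evaluate the product as a whole.

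\item The complete $L$-function appears even without \ref{hyp}(1) and (2). Choose a basis $\iota_1,\dots,\iota_r$ of $\Hom_K(\sigma,\pi)$ that is a product of local bases, and pure tensors $f_j^\vee$ dual to the linearly independent vectors $\iota_j(\bw)$. Define $c_j(s)$ like $c(s)$, using $f_j^\vee$. In the proof of Proposition \ref{prop:euler} the vector $\mathcal Z(\Phi)$ is then $\sum_jc_j(s)\iota_j(\bw)$. The right side of \eqref{eq:main} becomes $C\,(\M_T(s'),\sum_jc_j(s_0)\iota_j(\bw))^{reg}$.
\end{enumerate}
\end{remarks}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
We may assume that $\varphi$ and $\tilde\varphi$ are non-zero. For almost all $v$, the group $K_v$ is $G(\mathcal O_v)$, the representation $\sigma_v$ is trivial, $(w_v^\vee,w_v)=1$, and all the data are normalized spherical vectors. For these $v$ we have $Z^0_v=1$ by Theorem \ref{thm:doubling}(1).

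We first pair the two theta kernels. By \eqref{eq:doubling} and the definition of $\alpha$, at the point $(h_\infty z_0,h_f)$ of $X_{K'}$ we have
\[
\theta(g';\tilde\varphi\otimes\tilde\varphi_\infty)\wedge\overline{\theta(g;\varphi\otimes\varphi_\infty)}=\theta(\iota(g',g),h;\alpha)\,\mu.
\]
Every $\alpha_v$ is fixed by a reflection. For real $v$ this is Lemma \ref{lem:arch}(2). For finite $v$, a reflection that fixes $\tilde\varphi_v\otimes\varphi_v$ multiplies both factors by the same sign, so it fixes $\alpha_v$. Hence \eqref{eq:volume} and Corollary \ref{cor:SW} give
\[
\big(\theta(g';\tilde\varphi\otimes\tilde\varphi_\infty),\overline{\theta(g;\varphi\otimes\varphi_\infty)}\big)=C\,E(\iota(g',g),\Phi,s_0).
\]
Replace $g'$ by $g'k$ and average over $k\in K^\infty$ as in \eqref{eq:average}. This turns $\tilde\varphi$ into $\tilde\varphi_{w^\vee,w}$ and $\Phi$ into $\Phi_{w^\vee,w}$. The average is a finite sum, so the Eisenstein series remains holomorphic at $s_0$. Now multiply by $f(g)$ and integrate over $[G]$. Since $X_{K'}$ is compact and $f$ decreases rapidly, the two integrals may be exchanged, and
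\begin{equation}\label{eq:step1}
\big(\theta(g';\tilde\varphi_{w^\vee,w}\otimes\tilde\varphi_\infty),\overline{\theta(f,\varphi\otimes\varphi_\infty)}\big)=C\,Z(g';f,\Phi_{w^\vee,w},s_0).
\end{equation}

Next we check the hypotheses of Proposition \ref{prop:euler}. By \ref{hyp}(1), \ref{hyp}(2) and Lemma \ref{lem:mult}, the space $\Hom_K(\sigma,\pi)$ has dimension at most one, so $\iota_\pi$ spans it. The finite part of $\Phi_{w^\vee,w}$ has type $w$, being an average \eqref{eq:average}. Its archimedean part is the image of $\tilde\varphi_\infty(\cdot,z_0)$ under the linear map
\[
\phi\longmapsto\Phi^{(\phi\wedge\overline{\varphi_\infty})(\mathbf 1)}.
\]
This map is $K_\infty$-equivariant, by \eqref{eq:doubling} and because $\iota(U(2)\times1)\subset U(4)$. So the archimedean part has type $w_\infty$ by Lemma \ref{lem:arch}(1), and $\Phi_{w^\vee,w}$ has type $\bw$ for every $s$.

Proposition \ref{prop:euler} now gives $Z(g';f,\Phi_{w^\vee,w},s)=c(s)f_{\iota_\pi(\bw)}(g')$. The left side is holomorphic at $s_0$ and $f_{\iota_\pi(\bw)}\neq0$, so $c(s)$ is holomorphic at $s_0$. Thus \eqref{eq:step1} becomes
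\[
\big(\theta(g';\tilde\varphi_{w^\vee,w}\otimes\tilde\varphi_\infty),\overline{\theta(f,\varphi\otimes\varphi_\infty)}\big)=C\,c(s_0)\,f_{\iota_\pi(\bw)}(g')\qquad(g'\in G(\A)).
\]
Inserting this in Proposition \ref{prop:current} yields \eqref{eq:main}.\qed

\end{document}
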